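\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{lmodern}

\newtheorem{ut}{Theorem}
\numberwithin{ut}{section}
\numberwithin{equation}{section}
\newtheorem{ul}[ut]{Lemma}
\newtheorem{uc}[ut]{Corollary}
\newtheorem{ucl}[ut]{Claim}
\theoremstyle{definition}
\newtheorem{ur}[ut]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Characterizing escaping spiders' webs]{Characterizing spiders' webs for finite-order functions with escaping singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a transcendental entire function of finite order with finitely many singular values, all of which escape to infinity. We show that the escaping set of $f$ is a spider's web if and only if the preimage components of small discs around the singular values obey a size bound given by a tower of exponentials. There is a parallel result for the fast escaping set. If $f$ has no finite asymptotic values and its critical points have bounded multiplicity, then the bound holds and the web is path-connected. This answers three questions of Rempe. We also construct a function with no finite asymptotic values for which the bound fails, and an escaping spider's web which contains no Jordan curve.
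\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function, with Julia set $J(f)$ and maximum modulus $M(r)=\max_{|z|=r}|f(z)|$. Much of transcendental dynamics is organized around the \textit{escaping set} $I(f):=\{z\in\mathbb C:f^n(z)\to\infty\}$ and the \textit{fast escaping set}
$$A(f):=\{z\in\mathbb C:\text{there is }\ell\geq0\text{ with }|f^{n+\ell}(z)|\geq M^n(R)\text{ for all }n\geq0\},$$
where $R$ is any sufficiently large number; see \cite{br}. A connected set $E\subset\mathbb C$ is a \textit{spider's web} if $\mathbb C$ is an increasing union of bounded simply connected domains whose boundaries lie in $E$.

In 2012, Rippon and Stallard found many functions for which $I(f)$ and $A(f)$ are spiders' webs \cite{rs}. None of them belongs to the class $\mathcal B$ of functions whose set $S(f)$ of \textit{singular values} (critical and finite asymptotic values) is bounded. Sixsmith proved that $I(f)$ is not a spider's web if $f\in\mathcal B$ has a finite logarithmic asymptotic value, and he conjectured that it is never a spider's web when $f\in\mathcal B$ \cite{six}.

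Rempe refuted the conjecture in 2024 by showing that $A(\cosh)$ is a spider's web \cite{rem}. His proof uses a topological model due to Pardo-Sim\'on \cite{ps}. It extends to some other members of the \textit{Speiser class} $\mathcal S$ of transcendental entire functions with $S(f)$ finite \cite[Theorem 4.2]{rem}. The extension requires finite order, no finite asymptotic values, and fast escaping critical points of bounded multiplicity. It also requires a separation condition on the critical orbits, and that no two dynamic rays land together. Rempe closed with three questions.
\begin{itemize}
\item Are $I(\cosh)$ and $A(\cosh)$ path-connected? \cite[Question 4.1]{rem}
\item Can the hypothesis on rays be dropped? \cite[Question 4.3]{rem}
\item Suppose that $f\in\mathcal S$ has finite order and no finite asymptotic values, and that its critical values lie in $A(f)$ (respectively, $I(f)$). When is that set a spider's web? \cite[Question 4.4]{rem}
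\end{itemize}

In this paper we answer all three. The answer to the last one does not involve the critical orbits or the rays. For $U\subset\mathbb C$ put
$$\inn(U)=\inf_{z\in U}|z|\quad\text{and}\quad\out(U)=\sup_{z\in U}|z|,$$
and let $\exp^N$ denote the $N$-th iterate of $\exp$. We say that $f\in\mathcal S$ satisfies the \textit{tower condition} if there exist $\delta>0$ and $N\geq1$ such that
$$\out(U)\leq\exp^N(\inn(U))$$
for every $v\in S(f)$ and every component $U$ of $f^{-1}(D(v,\delta))$. A finite asymptotic value produces an unbounded $U$, so this condition is a quantitative form of having no such values.

\begin{ut}\label{t1}
Let $f\in\mathcal S$ have finite order, and let $E$ be $I(f)$ or $A(f)$. Suppose that at most one singular value lies outside $E$. Then $E$ is a spider's web if and only if $f$ satisfies the tower condition.
\end{ut}

The proof of necessity makes no assumption on the singular orbits. When multiplicities are bounded, the loops of the web can be taken to be simple closed curves.

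\begin{ut}\label{t2}
Let $f$ and $E$ be as in Theorem \ref{t1}. If $f$ has no finite asymptotic values and its critical points have bounded multiplicity, then every bounded set lies inside a Jordan curve contained in $E$.
\end{ut}

\begin{uc}\label{t3}
Under the hypotheses of Theorem \ref{t2}, $E$ is a path-connected spider's web. In particular, $I(\cosh)$ and $A(\cosh)$ are path-connected.
\end{uc}

Thus the first two questions have positive answers, and the separation condition is also unnecessary. Without a bound on multiplicities, two other things can happen.

\begin{ut}\label{t4}
There exist $f_1,f_2\in\mathcal S$ of order at most $1$, each with no finite asymptotic values and exactly two critical values, both fast escaping, such that:
\begin{enumerate}
\item[(a)] neither $I(f_1)$ nor $A(f_1)$ is a spider's web;
\item[(b)] $I(f_2)$ and $A(f_2)$ are spiders' webs, but they contain no Jordan curve.
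\end{enumerate}
\end{ut}

Our argument resembles Lipham's construction of Jordan curves which meet the Julia set of $e^z-1$ only at escaping points \cite{lip}. Those curves are assembled from successive generations of boxes. A point of the curve either settles at some generation in the Fatou set, or it stays in boxes of all generations and is forced to escape by a stretching estimate. For our functions the Fatou set may be empty. We work instead with the iterated preimages of a tree of escaping curves through the singular values, and show that the tower condition gives the stretching needed between these preimages. Corollary \ref{t3} is then deduced in the same way as \cite[Corollary 1.4]{lip}. Our description of the limit set by inequalities on the iterates follows Evdoridou and Rempe \cite{er} and Evdoridou and Sixsmith \cite{es}; see also \cite{evd}. Those papers too rely on the Fatou set.

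\section{Preliminaries}

\subsection{Outline of paper}
This section collects the known results that we use. Section 3 contains three estimates for $f$, and Section 4 contains three topological lemmas. Theorem \ref{t1} is proved in Section 5 and discussed in Section 6. Theorem \ref{t2} and Corollary \ref{t3} are proved in Section 7, and Theorem \ref{t4} in Section 8.

Throughout, $f\in\mathcal S$ has finite order, and $p\geq1$ is a fixed number greater than the order. The letter $C$ denotes constants which may change from line to line. A compact set $K$ \textit{surrounds} $z$ if $z$ lies in a bounded component of $\mathbb C\setminus K$. For $0<r<R$, we say that $K$ \textit{blocks} $(r,R)$ if it meets every path from $\{|z|\leq r\}$ to $\{|z|\geq R\}$. This property persists when $r$ is decreased or $R$ is increased.

\subsection{Escaping points and hairs}\label{hairs}
The sets $I(f)$ and $A(f)$ are completely invariant. Since $f\in\mathcal S$, we have $I(f)\subset J(f)$, and $J(f)=\mathbb C$ if all singular values escape \cite{el,ber}. If an open set $G$ meets $J(f)$, then each sufficiently large circle about $0$ is contained in some $f^m(G)$ \cite{ber}.

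The following is \cite[Theorem 1.2]{rrs}, which builds on \cite{rrrs}. Every $z\in I(f)$ is joined to $\infty$ by a simple curve $\gamma$ such that $\gamma\setminus\{z\}\subset A(f)$, $f^n\to\infty$ uniformly on $\gamma$, and $f^n(\gamma)$ is a simple curve to $\infty$ for all large $n$. We call $\gamma$ a \textit{hair} of $z$. If $E$ is $I(f)$ or $A(f)$, then a hair of a point of $E$ is contained in $E$.

\subsection{Logarithmic coordinates}
Fix a large $\rho>\max\{e,|f(0)|\}$ such that $S(f)\subset D(0,\rho)$. A \textit{tract} is a component $T$ of $\{\zeta:|f(e^\zeta)|>\rho\}$. The exponential maps $T$ homeomorphically onto a component of $\{|f|>\rho\}$, and there is a conformal isomorphism $F:T\to\{\re\omega>\log\rho\}$ with $e^{F(\zeta)}=f(e^\zeta)$. By \cite[Lemma 1]{el},
\begin{equation}\label{exp}
|(F^{-1})'(\omega)|\leq\frac{8\pi}{\re\omega}\quad\text{when }\re\omega\geq2\log\rho.
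\end{equation}
Finite order implies that the tracts have uniformly bounded slope \cite[Theorem 5.6]{rrrs}. That is,
\begin{equation}\label{slope}
|\im\zeta-\im\zeta'|\leq C\max\{\re\zeta,\re\zeta',1\}
\end{equation}
whenever $\zeta$ and $\zeta'$ lie in the same tract.

Fix one tract, and integrate \eqref{exp} from $2\log\rho$ to the principal logarithm of a large $w$. Since $8\pi<26$, we find that $w$ has a preimage of modulus at most $(\log|w|)^{26}$. So for all large $r$,
\begin{equation}\label{growth}
\{|w|=\exp(r^{1/26})\}\subset f(\overline D(0,r))\quad\text{and}\quad\exp(r^{1/26})\leq M(r)\leq\exp(r^p).
\end{equation}

\subsection{Components over a disc}\label{covers}
A \textit{component over} $\Omega$ is a component of $f^{-1}(\Omega)$. Let $\psi:\mathbb D\to\Omega$ be a conformal isomorphism such that $\Omega\setminus\{\psi(0)\}$ contains no singular value, and let $V$ be a component over $\Omega$. By the classification of coverings of a punctured disc, one of the following holds.
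\begin{itemize}
\item $V$ has \textit{finite degree} $d$: there is a conformal isomorphism $\phi:\mathbb D\to V$ with $f(\phi(\zeta))=\psi(\zeta^d)$.
\item $f:V\to\Omega\setminus\{\psi(0)\}$ is a universal covering, and $\psi(0)$ is an asymptotic value.
\end{itemize}

Call a disc $\Delta=D(v,\delta)$ \textit{small} if $D(v,2\delta)\setminus\{v\}$ contains no singular value. Each component $U$ over $\Delta$ lies in a component $V$ over $D(v,2\delta)$, and $\overline U=V\cap f^{-1}(\overline\Delta)$. In the first case above, $U$ is bounded and $\overline U$ contains exactly one preimage of $v$. In the second case, $U$ is unbounded and $\overline U$ contains none.

We often pass along chains of such components. Suppose that $\Phi$ is increasing, and that a path from $z$ to $z'$ consists of $m$ pieces, each lying in a set $U$ with $\out(U)\leq\Phi(\inn(U))$. Then $|z'|\leq\Phi^m(|z|)$. Note also that the tower condition persists when $\delta$ is decreased or $N$ is increased, and that any given function $C(r+1)$ is bounded on $[0,\infty)$ by some $\exp^N(r)$.

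\section{Lemmas for $f$}

\begin{ul}[Distortion]\label{dist}
For each small disc $\Delta$ there is a constant $C$ such that every component $U$ over $\Delta$ has the following properties.
\begin{enumerate}
\item[(a)] If $U$ has finite degree $d$, then $\out(U)+1\leq Cd^4(\inn(U)+1)$.
\item[(b)] Every $w\in\partial\Delta$ has a preimage $z\in\partial U$ with $|z|\leq C(\inn(U)+1)$. If $U$ is bounded, then $w$ also has a preimage $z'\in\partial U$ with $\out(U)\leq C(|z'|+1)$.
\end{enumerate}
\end{ul}

\begin{proof}
(a) With $V$ and $\phi$ as in Section \ref{covers}, we have $U=\phi(D(0,s))$, where $s=2^{-1/d}\leq1-\frac1{2d}$. If $0\notin V$, then Koebe's one-quarter theorem gives $|\phi'(\zeta)/\phi(\zeta)|\leq4/(1-|\zeta|^2)$. Integrating along two radii,
$$\frac{\out(U)}{\inn(U)}\leq\left(\frac{1+s}{1-s}\right)^4\leq(4d)^4.$$
At most one $V$ contains $0$, and we enlarge $C$ to account for it.

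(b) Cover $\partial\Delta$ by finitely many small discs centered on $\partial\Delta$. All components over these discs have degree $1$. Given $z_0\in\partial U$, lift an arc of $\partial\Delta$ from $f(z_0)$ to $w$, starting at $z_0$. The lift ends at a preimage $z\in\partial U$ of $w$, and it is covered by a chain of boundedly many of these components. By (a), the ratio of $|z|+1$ and $|z_0|+1$ lies between $1/C$ and $C$.

Fix $c>0$ with $\overline D(0,c)\not\subset f^{-1}(\Delta)$. The disc $\overline D(0,\inn(U)+c)$ meets both $U$ and its complement, so we may take $z_0$ in that disc. If $U$ is bounded, we may instead take $|z_0|=\out(U)$.
\end{proof}

\begin{ul}[Blocking at every scale]\label{block}
Let $K$ be a compact set which surrounds a point of $J(f)$. There exists $k\geq1$ such that for every sufficiently large $r$, some $f^n(K)$ blocks $(r,\exp^k(r))$.
\end{ul}

\begin{proof}
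First suppose that a compact set $L$ blocks $(r,R)$, with $r$ large. We show that $f(L)$ blocks $(r',M(R))$, where $r'=\exp(r^{1/26})$. It suffices to consider a path in $\{|w|\geq r'\}$ from $|w|=r'$ to $|w|=M(R)$. By \eqref{growth}, and because $r'>\rho$, it has a lift starting in $\overline D(0,r)$. The lift ends in $\{|z|\geq R\}$, so it meets $L$, as required.

Consequently, if $L$ blocks $(x^{52},y^{1/(2p)})$ and $x$ is large, then $f(L)$ blocks $(\exp(x^2),\exp(y^{1/2}))$. Hence $f(L)$ blocks $((e^x)^{52},(e^y)^{1/(2p)})$.

Now let $G$ be a bounded component of $\mathbb C\setminus K$ which meets $J(f)$. Fix a large $x$, and choose $m$ such that $f^m(G)$ contains the circle $|z|=x^{52}$. The set $f^m(G)$ is bounded and open, with boundary in $f^m(K)$. So $f^m(K)$ blocks $(x^{52},y^{1/(2p)})$ for some $y$. By induction, $f^{m+j}(K)$ blocks $(\exp^j(x),\exp^j(y))$ for all $j\geq0$. Choose $k$ with $y\leq\exp^{k-1}(x)$. Given $r\geq x$, take $j$ with $r\leq\exp^j(x)\leq e^r$. Then $\exp^j(y)\leq\exp^k(r)$.
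\end{proof}

The next lemma is the main estimate of the paper. It is loosely analogous to the stretching lemma \cite[Lemma 3.2]{lip}.

\begin{ul}[Stretching off a tree]\label{stretch}
Let $E$ be $I(f)$ or $A(f)$. Suppose that $f$ satisfies the tower condition and that at most one singular value lies outside $E$. Then there are an integer $k\geq1$ and a closed set $\Gamma\subset E$, with $\Gamma\cup\{\infty\}$ a finite tree, such that the following holds for all large $r$. If $z$ and $z'$ lie in the same component of $\mathbb C\setminus f^{-1}(\Gamma)$, $|z|\leq r$, and $|z'|\geq\exp^k(r)$, then
$$|f(z')|\geq\exp(|z'|^{1/60}).$$
If the critical points have bounded multiplicity, then $\exp^k(r)$ can be replaced by $r^k$.
\end{ul}

\begin{proof}
A high iterate of a hair gives a simple curve $\gamma_0\subset A(f)\cap\{|f|>\rho\}$ tending to $\infty$. Begin with the arc $\gamma_0\cup\{\infty\}$. For each singular value in $E$ in turn, add its hair up to the first point (possibly $\infty$) where the hair meets the set already built. The result is a finite tree $\Gamma\cup\{\infty\}$ with $\Gamma\subset E$.

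The domain $\Omega=\mathbb C\setminus\Gamma$ is simply connected. Let $\psi:\mathbb D\to\Omega$ be a conformal isomorphism, where $\psi(0)$ is the singular value in $\Omega$ if there is one. By Carath\'eodory's theorem, $\psi$ extends continuously to a map $\overline{\mathbb D}\to\mathbb C\cup\{\infty\}$. Choose $x_0\geq2\log\rho$ so that $D(0,e^{x_0})$ contains $\psi(0)$ and the initial point of $\gamma_0$.

Let $V$ be a component over $\Omega$. The tower condition excludes finite asymptotic values, so $V$ has finite degree $d$. Let $\phi:\mathbb D\to V$ be as in Section \ref{covers}, and put
$$V_0=\{z\in V:|f(z)|\leq e^{x_0}\}.$$
All constants below are independent of $V$.

\smallskip
\textit{Step 1: comparing two points of $V_0$.} Let $L$ be the union of the segments $[0,\xi]$ with $\xi\in\overline{\mathbb D}$ and $|\psi(\xi)|\leq e^{x_0}$. Then $L$ is compact and $\psi$ is finite on $L$. Cover $\psi(L)$ by finitely many small discs whose radii are at most the $\delta$ of the tower condition. After increasing $N$, every component $U$ over one of these discs satisfies $\out(U)\leq\exp^N(\inn(U))$. This comes from the tower condition when the center is singular, and from Lemma \ref{dist}(a) otherwise.

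By uniform continuity there is $m$ such that each of the segments $[0,\xi]$ splits into $m$ pieces, each mapped by $\psi$ into one of the discs. A point $\phi(\zeta)\in V_0$ is joined to $\phi(0)$ by the path $\phi([0,\zeta])$, which $f$ maps onto $\psi([0,\zeta^d])$. So any two points of $V_0$ are joined by a chain of $2m$ components $U$. Therefore
\begin{equation}\label{core}
|z_0'|\leq\Phi(|z_0|)\quad\text{for all }z_0,z_0'\in V_0,
\end{equation}
where $\Phi=\exp^{2mN}$. If multiplicities are bounded, then Lemma \ref{dist}(a) applies to all of the discs with bounded degree, and we can take $\Phi(r)=C(r+1)$.

\smallskip
\textit{Step 2: comparing a point of $V$ with a point of $V_0$.} We show that for each $z\in V$ there exists $z_0\in V_0$ with
\begin{equation}\label{tail}
|z|\leq\lambda(z)|z_0|\ \text{ and }\ |z_0|\leq\lambda(z)|z|,\quad\text{where }\lambda(z)=C(1+\log^+|f(z)|)^{26}.
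\end{equation}
We may assume that $x:=\log|f(z)|>x_0$. Follow a path in $V$ from $z$ to $\phi(0)$ until it first reaches a point $z_0\in V_0$. Lift this part by the exponential to a path in a tract, with endpoints $\zeta$ and $\zeta_0$. Its image $\eta$ under $F$ lies in $H=\{\re\omega\geq x_0\}$ and misses $\exp^{-1}(\gamma_0)$. The endpoints $\omega=F(\zeta)$ and $\omega_0=F(\zeta_0)$ of $\eta$ have real parts $x$ and $x_0$.

Take a lift of $\gamma_0$ by the exponential, and let $\sigma$ be the part which starts at its last point of real part $x_0$. Since $\sigma$ lies in a tract, \eqref{slope} shows that it lies in a sector $\{|\im\omega|\leq a\re\omega\}$. In $H$, it separates the points above this sector from the points below it. As $\eta$ misses $\sigma+2\pi ij$ for every integer $j$, we get
$$|\im\omega-\im\omega_0|\leq2ax+2\pi.$$
Join $\omega$ to $\omega_0$ by a vertical segment followed by a horizontal one. By \eqref{exp},
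$$|\zeta-\zeta_0|\leq\frac{8\pi}{x}(2ax+2\pi)+8\pi\log\frac{x}{x_0}\leq C+26\log x.$$
This proves \eqref{tail}.

\smallskip
\textit{Step 3: conclusion.} Let $z,z'\in V$ with $|z|\leq r$. For large $r$, \eqref{growth} gives $\lambda(z)|z|\leq r^q$, where $q=26p+2$. By \eqref{core} and \eqref{tail},
$$|z'|\leq\lambda(z')\,\Phi(r^q).$$
Choose $k$ so that $\Phi(r^q)^2\leq\exp^k(r)$ for large $r$, or $\Phi(r^q)^2\leq r^k$ if multiplicities are bounded. The assumption on $|z'|$ now gives $\lambda(z')\geq|z'|^{1/2}$. Since $1/52>1/60$, it follows that $\log|f(z')|\geq|z'|^{1/60}$ when $r$ is large.
\end{proof}

\section{Topological lemmas}

In the first lemma, the set $Z_n$ can be viewed as the $n$-th generation of boxes, and $Y_n$ as the sides which are kept at that generation.

\begin{ul}[Barrier]\label{barrier}
Let $\Gamma\subset\mathbb C$ be closed, and let $B_n=\{r_n\leq|z|\leq R_n\}$ for $n\geq0$, where $0<r_n<R_n$. Suppose that $|f(z)|\leq r_{n+1}$ and $|f(z')|\geq R_{n+1}$ whenever $|z|=r_n$, $|z'|=R_n$, and $z$ and $z'$ are joined by a path in $B_n\setminus f^{-1}(\Gamma)$. Put
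\begin{align*}
Z_n&=\{z:f^j(z)\in B_j\text{ for }0\leq j\leq n\},& Z&=\textstyle\bigcap_nZ_n,\\
Y_n&=Z_n\cap f^{-(n+1)}(\Gamma),& X&=Z\cup\textstyle\bigcup_nY_n.
\end{align*}
Then $X$ is a compact subset of $B_0$ which blocks $(r_0,R_0)$.
\end{ul}

\begin{proof}
The sets $Z_n$ decrease, so
\begin{equation}\label{X}
X=\bigcap_{n\geq0}(Y_0\cup\dots\cup Y_{n-1}\cup Z_n).
\end{equation}
Hence $X$ is compact. Suppose that a path $\eta$ from $\{|z|\leq r_0\}$ to $\{|z|\geq R_0\}$ misses $X$. We find compact parameter intervals $P_0\supset P_1\supset\cdots$ such that $\eta(P_n)\subset Z_n$ and $f^n\circ\eta|_{P_n}$ runs from the inner to the outer circle of $B_n$.

Clearly $P_0$ exists. Given $P_n$, the path $f^n\circ\eta|_{P_n}$ misses $f^{-1}(\Gamma)$ because $\eta$ misses $Y_n$. So its image under $f$ runs from $\{|z|\leq r_{n+1}\}$ to $\{|z|\geq R_{n+1}\}$. We take for $P_{n+1}$ a subinterval on which this image stays in $B_{n+1}$ and crosses it. Any $t\in\bigcap_nP_n$ has $\eta(t)\in Z\subset X$, which is a contradiction.
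\end{proof}

\begin{ul}[Jordan curves]\label{jordan}
Let $X\subset\mathbb C$ be a compact set which surrounds $0$, and let $Z\subset X$ be totally disconnected. Suppose that every point of $X\setminus Z$ has an open neighborhood $O$ such that $X\cap O$ is contained in a finite union of arcs. Then $X$ contains a Jordan curve which surrounds $0$.
\end{ul}

\begin{proof}
We first show that every non-degenerate continuum $L\subset X$ has interior in $X$. Take a point of $L\setminus Z$ and a neighborhood $O$ of it such that $X\cap O$ is covered by arcs $\alpha_1,\dots,\alpha_m$. By boundary bumping \cite[Chapter V]{nad}, there is a non-degenerate continuum $L'\subset L\cap O$. For $i=1,\dots,m$ in turn, if $L'\not\subset\alpha_i$ then replace $L'$ by a non-degenerate continuum in $L'\setminus\alpha_i$. In the end each $\alpha_i$ contains $L'$ or misses it. So $L'$ is an arc, and each of its points other than the endpoints has a neighborhood which meets $X$ only in $L'$.

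Let $G$ be the component of $0$ in $\mathbb C\setminus X$. The boundary of the unbounded component of $\mathbb C\setminus\overline G$ is a continuum $K\subset X$ which surrounds $0$. If $K$ were not locally connected, it would contain a non-degenerate continuum $L$ that is a limit of subcontinua of $K\setminus L$ \cite[Theorem 5.12]{nad}. Such an $L$ has no interior in $X$. So $K$ is locally connected. Finally, a locally connected continuum which separates two points of the sphere contains a Jordan curve which separates them \cite[\S61.II]{kur}.
\end{proof}

\begin{ul}[Returns]\label{return}
Let $K_0,K_1,\dots$ be non-empty compact sets with bounded union. If $K_{j+1}\subset f^{n_j}(K_j)$ with $n_j\geq1$ for all $j$, then $K_0\not\subset I(f)$.
\end{ul}

\begin{proof}
The sets $\{z\in K_0:f^{n_0+\dots+n_{i-1}}(z)\in K_i\text{ for }1\leq i\leq j\}$ are non-empty and compact, and they decrease with $j$. A point of their intersection does not escape.
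\end{proof}

\section{Proof of Theorem \ref{t1}}

\subsection{Sufficiency}\label{suff}
Assume the tower condition, and take $\Gamma$ and $k$ from Lemma \ref{stretch}. For a large $r_0$ define
$$r_n=M^n(r_0),\qquad y_n=\exp^n(r_0^{2p}),\qquad R_n=y_{n+k}^{120}.$$
By induction $r_n\leq y_n^{1/(2p)}$, since this inequality and \eqref{growth} give $r_{n+1}\leq\exp(y_n^{1/2})\leq y_{n+1}^{1/(2p)}$. Therefore
$$R_n\geq\exp^k(r_n)\quad\text{and}\quad\exp(R_n^{1/60})=\exp(y_{n+k}^2)\geq R_{n+1}.$$
By Lemma \ref{stretch}, the hypothesis of Lemma \ref{barrier} holds. In the resulting set $X$, we have $Z\subset A(f)$ by the choice of $r_n$, and $Y_n\subset E$ by complete invariance. So $X\subset E$.

The component of $\mathbb C\setminus X$ containing $D(0,r_0)$ is bounded. Filling in its holes gives a bounded simply connected domain $G\supset D(0,r_0)$ with $\partial G\subset E$. Since $r_0$ is arbitrarily large, $\mathbb C$ is an increasing union of such domains. Any two points of $E$ lie in one such $G$, and their hairs meet the connected set $\partial G$. Hence $E$ is connected, and it is a spider's web.

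\subsection{Necessity}
Assume that the tower condition fails. Choose $\delta$ so that for every $v\in S(f)$ the disc $D(v,\delta)$ is small, and its closure misses $J(f)$ if $v\notin J(f)$. Since $S(f)$ is finite, one of these discs $\Delta=D(v,\delta)$ has, for every $N$, a component $U$ over it with $\out(U)>\exp^N(\inn(U))$.

\begin{ucl}\label{c1}
If a compact set $K$ surrounds a point of $J(f)$, then there exist $n\geq1$ and a compact set $K'\subset f^n(K)\cap\overline\Delta$ which surrounds $v$.
\end{ucl}

\begin{proof}
Take $k$ from Lemma \ref{block} and $C$ from Lemma \ref{dist}. Increase $C$ so that Lemma \ref{block} applies to all $r\geq C$. By taking $N$ large, we find a component $U$ over $\Delta$ such that
$$\out(U)\geq C(R+1),\quad\text{where }r=C(\inn(U)+1)\text{ and }R=\exp^{2k+1}(r).$$
The annuli $\{r\leq|z|\leq\exp^k(r)\}$ and $\{\exp^{k+1}(r)\leq|z|\leq R\}$ are disjoint, and $\overline U$ contains at most one preimage of $v$. So for one of these annuli, say $B$, we have $v\notin f(B\cap\overline U)$. By Lemma \ref{block}, some $f^m(K)$ meets every path that crosses $B$. Put
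$$K'=f\big(f^m(K)\cap B\cap\overline U\big)\subset f^{m+1}(K)\cap\overline\Delta\setminus\{v\}.$$

It remains to show that $K'$ meets every arc $\eta\subset\overline\Delta$ from a point $w\in\partial\Delta$ to $v$. By Lemma \ref{dist}(b), $w$ has a preimage $z\in\partial U$ with $|z|\leq r$. If $U$ is unbounded, then the lift of $\eta\setminus\{v\}$ from $z$ tends to $\infty$, because $\overline U$ contains no preimage of $v$. If $U$ is bounded, then $w$ also has a preimage $z'\in\partial U$ with $|z'|\geq R$. The lifts of $\eta$ from $z$ and $z'$ then meet at the unique preimage of $v$ in $U$. In both cases $\overline U\cap f^{-1}(\eta)$ contains a path from $\{|z|\leq r\}$ to $\{|z|\geq R\}$. It has a subpath which lies in $B$ and crosses $B$, and this subpath meets $f^m(K)$. So $\eta$ meets $K'$.
\end{proof}

Suppose that $E$ is a spider's web. Then some compact $K_0\subset I(f)$ surrounds a point of $J(f)$. Claim \ref{c1} gives a compact $K_1\subset f^{n_0}(K_0)\cap\overline\Delta$ which surrounds $v$. In particular $\overline\Delta$ meets $I(f)\subset J(f)$, so $v\in J(f)$ by the choice of $\delta$. We can therefore apply the claim repeatedly to get compact sets $K_{j+1}\subset f^{n_j}(K_j)\cap\overline\Delta$, all surrounding $v$. By Lemma \ref{return}, $K_0\not\subset I(f)$. This contradiction proves Theorem \ref{t1}.\hfill$\blacksquare$

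\section{Remarks on Theorem \ref{t1}}

\begin{ur}
The tower condition can be stated in terms of multiplicities. It holds if and only if, for some $N$, every component $U$ over fixed small discs about the singular values has finite degree $d\leq\exp^N(\inn(U))$. One direction is Lemma \ref{dist}(a). For the other, Jensen's formula gives $d\leq C(\out(U)+1)^p$.
\end{ur}

\begin{ur}
The necessity proof applies to every $f\in\mathcal S$ of finite order. For these functions it strengthens \cite[Theorem 1.4]{six}, which corresponds to the case where some $U$ is unbounded.
\end{ur}

\begin{ur}
Sufficiency can fail when two singular values lie outside $E$. The function $\frac12\cosh z$ has two singular values and satisfies the tower condition, but its escaping set is disconnected; see \cite[Section 4]{rem}. We do not characterize the spiders' webs among functions with several non-escaping singular values.
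\end{ur}

\section{Bounded multiplicity}

\subsection*{Proof of Theorem \ref{t2}}
The tower condition holds by Lemma \ref{dist}(a). Take $\Gamma$ and $k$ from the last statement of Lemma \ref{stretch}. Let $\kappa=\max\{k,120p\}$, and for a large $r_0$ put
$$r_n=M^n(r_0)\quad\text{and}\quad R_n=r_n^\kappa.$$
Then $R_n\geq r_n^k$, and by \eqref{growth},
$$\exp(R_n^{1/60})\geq\exp(r_n^{2p})\geq\exp(\kappa r_n^p)\geq R_{n+1}.$$
So Lemma \ref{barrier} applies. As in Section \ref{suff}, it gives a compact set $X\subset E\cap B_0$ which surrounds $0$. With these thinner annuli, the boxes shrink to points.

\begin{ucl}
The set $Z$ is totally disconnected.
\end{ucl}

\begin{proof}
Let $L$ be a component of the compact set $Z$. Every $f^n(L)$ lies in $\{|f|>\rho\}$. Hence there are continua $L_n$, each in a tract, with $\exp(L_n)=f^n(L)$ and $F(L_n)=L_{n+1}$. Put $t_n=\log r_n$. The real parts of points of $L_n$ lie in $[t_n,\kappa t_n]$, so $\diam L_n\leq Ct_n$ by \eqref{slope}. Applying \eqref{exp} in the half-plane $\{\re\omega\geq t_{n+1}\}$ gives
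$$\diam L_n\leq\frac{8\pi}{t_{n+1}}\diam L_{n+1}\leq8\pi C.$$
Thus the diameters are bounded. We may assume that $t_0\geq16\pi$, and then the first inequality shows that they at least double at each step. So $\diam L_0=0$.
\end{proof}

Let $z\in X\setminus Z$. Some neighborhood $O$ of $z$ misses some $Z_n$. By \eqref{X},
$$X\cap O\subset f^{-1}(\Gamma)\cup\dots\cup f^{-n}(\Gamma).$$
The set $\Gamma\cup\{\infty\}$ is a finite tree, and each $f^j$ is a power map in local coordinates at $z$. So after shrinking $O$, the set $X\cap O$ is contained in a finite union of arcs. By Lemma \ref{jordan}, $X$ contains a Jordan curve which surrounds $0$. This curve lies in $B_0$, so it surrounds all of $D(0,r_0)$.\hfill$\blacksquare$

\subsection*{Proof of Corollary \ref{t3}}
Any two points of $E$ lie inside a Jordan curve $\beta\subset E$. Their hairs lie in $E$ and meet $\beta$, so the points are joined by a path in $E$. Together with Theorem \ref{t2}, this shows that $E$ is a path-connected spider's web.

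The function $\cosh$ has order $1$, simple critical points, and no finite asymptotic values. Its critical values $\pm1$ are fast escaping, because $M(r)=\cosh r>r$ for all $r\geq0$.\hfill$\blacksquare$

\section{Proof of Theorem \ref{t4}}

The examples come from the comb construction of MacLane and Vinberg, as presented in \cite[Section 2]{ey}. Bergweiler, Fagella and Rempe used that method, with critical points of very high multiplicity, to produce large Fatou components \cite{bfr}.

\subsection{The functions}
Let $d_1=12,d_2,d_3,\dots$ be even integers with $d_{k+1}\geq\exp(d_k)$. Define
$$W=\{\im w>0\}\setminus\bigcup_{k\geq1}\{x+i\pi(d_1+\dots+d_k):x\leq0\}.$$
Let $\theta$ map the upper half-plane conformally onto $W$, sending $\infty$ to the end of $W$ on the right. The boundary of $W$ in the sphere is locally connected, so $\theta$ extends continuously to the boundary, with values in the sphere. By \cite[Theorem 2]{ey}, $f=e^\theta$ extends by reflection to an entire function.

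The left end of the $k$-th channel of $W$ corresponds to a zero $-a_k$ of multiplicity $d_k$, where $a_1<a_2<\cdots$. On $(-a_{k+1},-a_k)$, the function $f$ increases from $0$ to $1$ and then decreases to $0$. Its maximum is at a simple critical point $-c_k$, which corresponds to the tip of a slit. There are no other zeros or critical points.

The function $\im\theta$ is positive and harmonic, and it is bounded near each real point. Its boundary values form a step function with a jump of size $\pi d_k$ at $-a_k$. By the Herglotz representation,
\begin{equation}\label{arg}
\im\theta(z)=\tau\im z+\sum_kd_k\arg(z+a_k)
\end{equation}
for some $\tau\geq0$. Translate the variable so that $a_1>0$. Then $\sum_kd_k/a_k<\infty$ and
\begin{equation}\label{prod}
f(z)=f(0)e^{\tau z}\prod_k(1+z/a_k)^{d_k}.
\end{equation}
So $f$ has order at most $1$, and $M(r)=f(r)$. By moving the origin farther to the right, we arrange that $f(x)\geq x+1$ for $x\geq0$. Then $[0,\infty)\subset A(f)$. From \eqref{prod} we also get
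\begin{equation}\label{lower}
|f(z)|\geq f(\re z)\geq1\ \text{ if }\re z\geq0,\qquad|f(z)|\geq f(-c_k)=1\ \text{ if }|z|=c_k.
\end{equation}

By \eqref{lower}, $0$ is not an asymptotic value. Suppose that $f$ has a finite non-zero limit along a curve to $\infty$. Reflect the lower parts of the curve into the upper half-plane. Along the new curve both $\re\theta$ and $\cos(\im\theta)$ converge, so by continuity $\theta$ is eventually bounded. This contradicts $\theta(\infty)=\infty$. Hence $f$ has no finite asymptotic values, $S(f)=\{0,1\}\subset A(f)$, and $J(f)=\mathbb C$.

Fix $0<\delta\leq1/3$. The components over $D(0,\delta)$ are sets $U_k\ni-a_k$ of degree $d_k$.

\begin{ucl}\label{c3}
For all large $k$,
$$d_k\leq a_k\leq\out(U_k)\leq\inn(U_{k+1})\leq d_k^5.$$
\end{ucl}

\begin{proof}
The first inequality holds because $\sum_kd_k/a_k$ converges, and the second is clear. The third holds because the circle $|z|=c_k$ separates $U_k$ from $U_{k+1}$, by \eqref{lower}.

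Cover $[\delta,1]$ by finitely many small discs centered on it. The components over them have degree at most $2$. The real segment between $U_k$ and $U_{k+1}$ consists of two pieces, each mapped monotonically onto $[\delta,1]$. So it is covered by a chain of boundedly many of these components. Applying Lemma \ref{dist}(a) to the chain and then to $U_k$,
$$\inn(U_{k+1})+1\leq C(\out(U_k)+1)\leq C^2d_k^4(\inn(U_k)+1).$$
Hence $\inn(U_{k+1})\leq C^k(d_1\cdots d_k)^4$, with a larger $C$. For large $k$ we have $C^k(d_1\cdots d_{k-1})^4\leq\exp(d_{k-1})\leq d_k$, which gives the last inequality.
\end{proof}

\subsection{Part (a)}
Let $f_1$ be the function given by $d_{k+1}=2\lceil\exp^k(d_k)\rceil$. For each $\delta\leq1/3$ and all large $k$, Claim \ref{c3} gives
$$\out(U_{k+1})\geq d_{k+1}>\exp^{k-1}(d_k^5)\geq\exp^{k-1}(\inn(U_{k+1})).$$
So the tower condition fails, and (a) follows from Theorem \ref{t1}.

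\subsection{Part (b)}
Let $f=f_2$ be given by $d_{k+1}=2\lceil\exp^3(d_k)\rceil$, and take $\delta=1/3$. For large $k$,
$$\out(U_{k+1})\leq d_{k+1}^5\leq\exp^4(d_k)\leq\exp^4(\inn(U_{k+1})).$$
The remaining $U_k$, and the components over $D(1,\delta)$, have bounded degree and are handled by Lemma \ref{dist}(a). So the tower condition holds, and $I(f)$ and $A(f)$ are spiders' webs by Theorem \ref{t1}.

To exclude Jordan curves, we use the winding of image curves caused by negative zeros, an effect also exploited in \cite{rs2}. A path can be localized near one point, and this gives narrower annuli than Lemma \ref{block} does.

\begin{ucl}\label{c4}
Let $K$ be a finite union of paths which surrounds some point. Then for some $n\geq1$, the set $f^n(K)\cap\mathbb D$ contains a finite union of paths which surrounds $0$.
\end{ucl}

\begin{proof}
Fix a large $x\geq a_1$ and let $\Sigma=\{|z|\geq x,\ 0\leq\arg z\leq\pi/3\}$. By \eqref{growth}, \eqref{lower} and \eqref{arg}, every $z\in\Sigma$ satisfies
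\begin{gather}
|z|\leq\exp(|z|^{1/30})\leq f(|z|/2)\leq|f(z)|\leq\exp(|z|^2),\label{s1}\\
\im\theta(z)\geq12\arg(z+a_1)\geq6\arg z.\label{s2}
\end{gather}

Since $J(f)=\mathbb C$, Lemma \ref{block} shows that some $f^m(K)$ blocks $(x+4,R)$ for some $R$. So $f^m(K)$ meets $[x+3,R]+i\varepsilon$ for every $\varepsilon\in(0,1)$. Let $\varepsilon\to0$ and pass to a convergent sequence of parameters on one of the finitely many paths. We obtain a path in $f^m(K)$, of diameter at most $1$, from a point of $[x+3,R]$ to a point above the real axis. Let $\alpha_0$ be the part of it which starts at its last real point $t$. Then $\alpha_0\subset\Sigma$.

Given a path $\alpha_j\subset\Sigma$ starting on the real axis, note that $\im\theta\circ\alpha_j$ is a continuous non-negative argument along $f\circ\alpha_j$, starting at $0$. Let $\alpha_{j+1}\subset\Sigma$ be $f\circ\alpha_j$, stopped if and when this argument first reaches $\pi/3$. By \eqref{s2}, the greatest argument on $\alpha_j$ grows by a factor of at least $6$ until it equals $\pi/3$, and it stays there afterwards. So for all large $j$, the argument along $f\circ\alpha_{j-1}$ runs from $0$ to at least $2\pi$. Hence $f\circ\alpha_{j-1}$ has a subpath $\beta_j$ in $\{\re z\leq0\}$ which joins the positive imaginary axis to the negative one.

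To locate $\beta_j$, put
$$u_0=t-1,\qquad u_{j+1}=\exp(u_j^{1/30}),\qquad Q_j=\{u_j\leq|z|\leq\exp(u_j^{1/60})\}.$$
Since $x$ is large, $u_j\to\infty$, $\alpha_0\subset Q_0$, and $2u_j^{1/60}\leq u_j^{1/30}/60$. The last inequality and \eqref{s1} give $f(Q_j\cap\Sigma)\subset Q_{j+1}$. So $\beta_j\subset Q_j$.

Let $k$ be large, and put $r=d_k^6$ and $U=U_{k+1}$. Take the least $j$ with $u_j\geq r$. Then $j$ is large and $u_j\leq e^r$. Using Claim \ref{c3}, we have
$$\beta_j\subset\{r\leq|z|\leq\exp^2(r)\}\quad\text{and}\quad\exp^2(r)<d_{k+1}\leq a_{k+1}.$$
Let $\eta$ be an arc in $\overline D(0,\delta)$ from $0$ to the boundary circle. By Lemma \ref{dist}(b) and Claim \ref{c3}, it has a lift in $\overline U$ from $-a_{k+1}$ to a point of modulus at most $C(d_k^5+1)<r$. By \eqref{lower}, the lift lies in the left half-plane. It therefore crosses the half-annulus $\{r\leq|z|\leq\exp^2(r),\ \re z\leq0\}$ between its circular sides. The path $\beta_j$ crosses this half-annulus between its straight sides, so the two meet.

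Thus the compact set $f(\beta_j\cap\overline U)\subset\overline D(0,\delta)\setminus\{0\}$ surrounds $0$. By compactness, it is covered by finitely many subpaths of $f\circ\beta_j$ which lie in $\mathbb D\setminus\{0\}$. Their union is the required subset of $f^{m+j+1}(K)$.
\end{proof}

Let $K_0$ be any Jordan curve. Repeated use of Claim \ref{c4} gives non-empty compact sets $K_{j+1}\subset f^{n_j}(K_j)\cap\mathbb D$ with $n_j\geq1$. By Lemma \ref{return}, $K_0\not\subset I(f)$. This proves (b), and with it Theorem \ref{t4}.\hfill$\blacksquare$

\end{document}
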